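# Factorial bounds and clustering for gauge-invariant correlation functions in four-dimensional Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalise pure Euclidean Yang–Mills theory on $\mathbb R^4$ so that the BRST Ward identities hold and the $l$-th perturbative coefficient of every connected correlation function of gauge-invariant operators at distinct points is at most $K^{l+1}(l!+L^l)W$. Here $L$ is the largest absolute logarithm of a distance, and $W$ is an explicit scale-covariant weight with the cluster property. In particular, the Borel transform converges in a disc that does not depend on the points.

## 1. Introduction

Let $O_1,\dots,O_s$, $s\ge2$, be local operators of dimensions $D_i$ at distinct points $x_i\in\mathbb R^4$. Set the renormalisation scale to 1 and write
$$d_i=\min_{j\ne i}|x_i-x_j|,\qquad L=\max_{i\ne j}\big|\log|x_i-x_j|\big|.$$

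### Known results

Fröb, Holland and Hollands [1, Theorems 3 and 4] established the Ward identities for composite operators in Yang–Mills theory. They also bounded the connected correlation functions at each fixed order $l$ by a sum over spanning trees. A minimal spanning tree joins each point to a nearest neighbour, so their bound is equivalent to
$$|\langle O_1(x_1)\cdots O_s(x_s)\rangle_{c,l}|\le C_{l,\epsilon}\prod_i\min(1,d_i)^{-D_i-\epsilon}.\tag{1}$$
The dependence on $l$ is not controlled, and there is no decay at large distances. The later results on the operator product expansion [2] and on SU(2) vertex functions [3] also concern a fixed order.

Factorial bounds on the order dependence are known for massive $\varphi^4_4$ [4, 5, 6], massless $\varphi^4_4$ [7], QED [8] and massive planar theories [9]. We know of no such bound for four-dimensional Yang–Mills theory. There the cutoff breaks gauge invariance, so one must also bound the recursively defined counterterms that restore it.

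### New results

Define a weight built from cycles through the points:
$$W_\kappa(x)=\prod_{i=1}^s d_i^{\,\kappa-D_i}\cdot\max_{\pi}\prod_{j=1}^s|x_{\pi(j)}-x_{\pi(j+1)}|^{-\kappa}.$$
Here $\pi$ runs over permutations and $\pi(s+1)=\pi(1)$.

**Theorem 1.** *Let $\mathfrak g$ be compact and semisimple. Pure Yang–Mills theory on $\mathbb R^4$, in Feynman gauge and with loop parameter $\hbar=g^2$, has renormalisation conditions with the following properties.*

*(a) The quantum master equation holds to all orders. The BRST differential $\hat s$ has a nilpotent deformation $\mathfrak q$ on renormalised operators, and at distinct points*
$$\sum_i\pm\langle O_1(x_1)\cdots(\mathfrak qO_i)(x_i)\cdots O_s(x_s)\rangle_c=0.$$

*(b) Every nonconstant gauge-invariant polynomial in the field strength and its covariant derivatives, of definite dimension, is the classical part of a renormalised operator $O$ with $\mathfrak qO=0$. The order-$l$ renormalisation data of the action, and of each such operator, are bounded by $K^{l+1}l!$.*

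*(c) For the operators in (b), both cutoffs can be removed, and $\langle O_1(x_1)\cdots O_s(x_s)\rangle_c=\sum_{l\ge0}\hbar^{s+l}G_l(x)$ with*
$$|G_l(x)|\le K^{l+1}\,(l!+L^l)\,W_4(x).\tag{2}$$
*The constant $K$ depends on $\mathfrak g$, the cutoff function and the operators, but not on $l$ or $x$.*

**Theorem 2.** *Consider any massless renormalisable theory and any operators, with admissible renormalisation data (Section 2). Both cutoffs can be removed at distinct points. The coefficient of $\hbar^{s-1+l}$ in the connected correlation function is at most $K^{l+1}(l!+L^l)W_1(x)$ in modulus.*

These bounds improve (1) in three ways.

1. **Local Borel transform.** The series $\sum_lG_l(x)t^l/l!$ converges for $|t|<1/K$, for every configuration $x$.
2. **Scaling.** $W_\kappa$ is homogeneous of the canonical degree $-\sum D_i$. The loss of $\epsilon$ is replaced by $l$ logarithms.
3. **Clustering.** If two fixed groups of points are moved a distance $r$ apart, every cycle crosses the gap twice. Hence $G_l=O(r^{-8}\log^lr)$.

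They also imply (1) for our operators. Indeed, let $\rho$ be the diameter of the configuration. The edge of a cycle leaving $x_i$ has length at least $d_i$, and some edge has length at least $\rho/s$. So $W_\kappa\le\max(1,\rho/s)^{-\kappa}\prod_i\min(1,d_i)^{-D_i}$ for $\kappa\le\min D_i$.

We do not claim Borel summability, and we do not treat contact terms at coinciding points. Some restriction on the scheme is unavoidable, since an arbitrary formal redefinition of $g$ can destroy a factorial bound.

### Method

We use Polchinski's flow equation and low-momentum norms [10], with massless boundary conditions as in [11, 1]. The scale-dependent master equation follows Becchi [12] and Costello [13], and the cohomological removal of anomalies goes back to [14]. The only result we import is the classical BRST cohomology, stated in Section 4.1.

Three ingredients give the improvement.

- Logarithms are absorbed in a weight $\Lambda^{\pm1/2N}$ per loop. This reduces every estimate to one quadratic recursion.
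- The symmetry-restoring counterterms obey the same recursion.
- The Ward identity controls the terms of dimension 1, 2 and 3 in a product of invariant operators. This produces the exponent 4 in (2).

## 2. The renormalisation scheme

**Theories.** A *massless renormalisable theory* consists of the following.

- Finitely many even or odd field components $\Phi_a$, with dimensions $[a]\in\frac12\mathbb Z$, $[a]\ge1$.
- A graded-symmetric propagator $P_{ab}(p)$ pairing components of equal parity. It is smooth for $p\neq0$ and homogeneous of degree $[a]+[b]-4$.
- An interaction $S_{\rm int}$, the integral of an even local polynomial of dimension 4 that is at least cubic.

Fix a smooth radial function $R$ with compact support in $|p|<1$ and equal to 1 near 0. Put $R_\Lambda(p)=R(p/\Lambda)$ and $\dot R_\Lambda=\Lambda\partial_\Lambda R_\Lambda$.

**Functionals.** A functional is a formal sum $X=\sum_nX_n$, where $X_n$ is a graded-symmetric kernel integrated against $\hat\Phi_{a_1}(p_1)\cdots\hat\Phi_{a_n}(p_n)$. No factor $1/n!$ is extracted. We use two kinds.

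- *Pinned at $x$:* the kernel is $e^{ix\cdot\sum p_i}X_{\mathbf a}(\mathbf p)$ with $X_{\mathbf a}$ smooth, and $n\ge0$.
- *Integrated:* the kernel is $(2\pi)^4\delta(\sum p_i)X_{\mathbf a}(\mathbf p)$ with $X_{\mathbf a}$ smooth on $\sum p_i=0$. Constants are discarded.

The symbol $\partial^\alpha$ denotes a product of $|\alpha|$ derivatives. These are the $\partial/\partial p_i^\mu$ in the pinned case and the $\partial/\partial p_i^\mu-\partial/\partial p_j^\mu$ in the integrated case. The *dimension* of $\partial^\alpha X_{\mathbf a}$ is $[\mathbf a]+|\alpha|$, where $[\mathbf a]=\sum[a_i]\ge n$. At scale $\Lambda$, kernels are needed only for $|p_i|<\Lambda$. Set
$$\|X_n\|_{\Lambda,m}=\max_{\mathbf a,\ |\alpha|\le m}\ \sup_{|p_i|<\Lambda}\Lambda^{[\mathbf a]+|\alpha|}\,|\partial^\alpha X_{\mathbf a}(\mathbf p)|.$$
We often omit the subscripts.

Let $T_dX$ be the part of dimension $d$ of the Taylor series at $\mathbf p=0$. It is a local polynomial of dimension $d$, or the integral of one. These form a finite-dimensional space, on which we fix a norm $|\cdot|$. For $d\le m$,
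$$\Lambda^d|T_dX|\le C\sum_{n\le d}\|X_n\|,\qquad \|(T_dX)_n\|\le C\Lambda^d|T_dX|.\tag{3}$$

**Contractions.** For a kernel $\Gamma_{ab}(k)$, let $\partial_\Gamma$ be the second-order operator that contracts two legs with $\Gamma$. Let $(X,Y)_\Gamma$ be the part of $\partial_\Gamma(XY)$ in which the line joins $X$ to $Y$. Write $\mathsf P_\chi=\partial_{\chi P}$ and $\mathsf P=\mathsf P_{\dot R_\Lambda}$, and let $\langle X,Y\rangle$ be the bracket of $\mathsf P$. Since $\dot R_\Lambda$ vanishes near 0,
$$T_d\langle X,Y\rangle=0\quad\text{for all $d$, if $X$ is integrated.}\tag{4}$$

**Flow equation.** Let $1\le\Lambda_0<\infty$. The effective interaction is $U(\Lambda)=-\hbar\log\big(\exp(\hbar\mathsf P_{R_{\Lambda_0}-R_\Lambda})\,e^{-U(\Lambda_0)/\hbar}\big)$, the usual sum of connected graphs. Writing $'$ for $-\Lambda\partial_\Lambda$, it solves
$$U'=\hbar\mathsf PU-\tfrac12\langle U,U\rangle.$$

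Take parameters $t_i$ with the parity of $O_i$ and $t_i^2=0$. Expand $U=V+\sum_{I\neq\emptyset}t_IU_I$ over subsets $I\subset\{1,\dots,s\}$. Here $V$ is integrated, $U_I$ is pinned at $x_I:=x_{\min I}$, and we write $U_{\{i\}}=O_i$. Then
$$V'=\hbar\mathsf PV-\tfrac12\langle V,V\rangle,\qquad U_I'=\hbar\mathsf PU_I-\langle V,U_I\rangle-\Sigma_I.\tag{5}$$
The source $\Sigma_I=\sum\pm\langle U_{I_1},U_{I_2}\rangle$ is summed over partitions of $I$ into two nonempty sets. The regularised connected correlation function is $(-\hbar)^{s-1}$ times the $n=0$ part of $U_{\{1,\dots,s\}}$.

**Boundary conditions.** Write $X=\sum_l\hbar^lX_l$, let $X_{l,n}$ be the $n$-leg part of $X_l$, and let $Y$ be the right side of the equation (5) for $X$.

- The *data* of $V$ are even integrated local terms $\xi_l$ of dimension $D=4$, with $\xi_0=S_{\rm int}$.
- The data of a *renormalised operator* of dimension $D\ge1$ are local polynomials $\xi_l$ of dimension $D$. We call $\xi_0$ its classical part.

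In both cases we define
$$X_l(\Lambda)=\xi_l+\int_\Lambda^{\Lambda_0}(1-T_{\le D})Y_l\,\frac{d\lambda}\lambda+\int_\Lambda^1T_DY_l\,\frac{d\lambda}\lambda-\int_0^\Lambda T_{<D}Y_l\,\frac{d\lambda}\lambda.\tag{6}$$
Thus $\xi_l=T_DX_l(1)$. For $X=U_I$ with $|I|\ge2$ we define
$$X_l(\Lambda)=\int_\Lambda^{\Lambda_0}Y_l\,\frac{d\lambda}\lambda.\tag{7}$$

We set $V_{0,n}=0$ for $n<3$. These definitions are then recursive in the lexicographic order of $(|I|,l,n)$. The estimates below show that the integrals converge, also for $\Lambda_0=\infty$. For finite $\Lambda_0$, the values $V(\Lambda_0)$ and $O_i(\Lambda_0)$ are local, of dimensions at most 4 and $D_i$. They are the bare interaction and the bare operators.

Data are *admissible* if $|\xi_l|\le K^{l+1}l!$ for some $K$.

## 3. Estimates

Constants $C,K$ may depend on the theory, on $R$, on the operators, and on the parameters $m,M,z$ below. They never depend on $l,n,N,\Lambda,\Lambda_0$ or $x$.

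### 3.1 Contractions

**Lemma 1.** *Let $\Gamma$ have compact support in $|k|<\Lambda$, with $|\partial^\alpha\Gamma_{ab}|\le C_\alpha\Lambda^{[a]+[b]-4-|\alpha|}$. (For example, $\Gamma=\dot R_\Lambda P$.)*

*(i) $\|\partial_\Gamma X_n\|\le Cn^2\|X_n\|$.*

*(ii) If $X$ is integrated, then $\|(X_n,Y_{n'})_\Gamma\|\le Cnn'\Lambda^{-4}\|X_n\|\,\|Y_{n'}\|$.*

*(iii) If $X,Y$ are pinned at $x,y$ and their bracket is pinned at $x$, then for every $M\in\mathbb N$,*
$$\|(X_n,Y_{n'})_\Gamma\|_{\Lambda,m}\le Cnn'(1+\Lambda|x-y|)^{-M}\|X_n\|_{\Lambda,2m+M}\|Y_{n'}\|_{\Lambda,2m+M}.$$

*Proof.* (i) There are $\binom n2$ pairs of legs. Each gives an integral of $\Gamma_{ab}(k)X_{ab\dots}(k,-k,\dots)$ over a volume $O(\Lambda^4)$.

(ii) The kernel is $nn'$ times the symmetrisation of
$$\sum_{a,b}\pm X_{\dots a}(\mathbf p,-k)\,\Gamma_{ab}(k)\,Y_{b\dots}(k,\mathbf q),\qquad k=\textstyle\sum p_i.$$
This vanishes unless $|k|<\Lambda$. Symmetrisation is an average, so it does not increase the norm. Each of our derivatives acts on each factor as a single derivative of the permitted kind, or as zero. Leibniz' rule therefore gives at most $3^m$ terms. Counting powers of $\Lambda$ gives the claim.

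(iii) Now the same product is multiplied by $e^{i(y-x)\cdot(k+\sum q_j)}$ and integrated over $k$. External derivatives of the exponential cost at most $(1+\Lambda|x-y|)^m$. If $\Lambda|x-y|>1$, integrate by parts $m+M$ times in $k$. ∎

### 3.2 Weighted norms and the recursion

We say that $X$ has *profile* $f$ if for every $m$ there is a $K$ with
$$\|X_{l,n}(\Lambda)\|_{\Lambda,m}\le K^{n+l}\,(n+l+L+|\log\Lambda|)^l\,f(\Lambda)\qquad(l\ge0,\ n\ge1).\tag{8}$$
For $V$ and for a single operator we take $L=0$.

To prove such bounds, fix:

- $D\in\frac12\mathbb Z$ with $D\ge1$, and an integer $m\ge D+1$;
- a positive function $f$ such that $f(\Lambda)\Lambda^{-D}$ is nonincreasing;
- a number $\rho>0$ with $|\log\rho|\le L$.

Let $N\ge L$ be an integer, and consider only those $l$ with $2l+D+1\le N$. The weight
$$w(\Lambda)=\exp\big(|\log\rho\Lambda|/2N\big)\ge1$$
satisfies
$$w(\lambda)^l\le w(\Lambda)^l\max\big(\tfrac\lambda\Lambda,\tfrac\Lambda\lambda\big)^{1/4},\qquad|\log\rho\Lambda|\le2Nw,\qquad N+1+L+|\log\Lambda|\le4Nw.\tag{9}$$
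For a small $z>0$, to be chosen independently of $N$, put
$$\mathcal N_{l,n}(Z)=\sup_\Lambda\frac{\|Z_n(\Lambda)\|}{f\,w^l},\qquad \mathcal N_l(Z)=\sum_{n=1}^{N-2l}z^n\mathcal N_{l,n}(Z),$$
$$y_l=\sum_{n=1}^{N-2l}n\,z^n\mathcal N_{l,n}(X_l),\qquad j_l=\sup_\Lambda\sum_{1\le d\le D}\frac{\Lambda^d|T_dX_l(\Lambda)|}{f\,w^l}.$$
Set $y_{-1}=0$. Call a quantity *controlled* if it is at most $CB_l$, where
$$B_l=Ny_{l-1}+\sum_{0<i<l}y_iy_{l-i}+\sum_{i=1}^l(CN)^iy_{l-i}+(CN)^l.$$

**Lemma 2.** *If $y_l$ is controlled for all $N$ and $l$ as above, then $y_l\le K^{l+1}N^l$, and $X$ has profile $f$.*

*Proof.* We have $y_0\le C$. By induction, $\sum_{l\ge1}y_lN^{-l}t^l$ is majorised coefficientwise by the solution of
$$b=C\Big(t(C+b)+b^2+\frac{Ct}{1-Ct}(C+b+1)\Big),\qquad b(0)=0.$$
This solution is analytic at $t=0$ by the implicit function theorem, which proves the first claim.

Given $l,n,\Lambda$, choose $N=\lceil n+2l+D+1+L+|\log\rho\Lambda|\rceil$. Then $w(\Lambda)\le e^{1/2}$ and $N\le C(n+l+L+|\log\Lambda|)$. So $\|X_{l,n}\|\le z^{-n}y_lfw^l$ gives (8). ∎

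**Lemma 3.** *If $X$ is given by (6) or (7), then $\mathcal N_{l,n}\big((1-T_{\le D})X_l\big)\le\frac Cn\,\mathcal N_{l,n}(Y_l)$ for all $n\ge1$.*

*Proof.* A derivative of dimension $d>D$ annihilates $T_{\le D}$. Integrating it from $\Lambda$ to $\Lambda_0$ produces, by (9), the factor
$$\int_\Lambda^\infty\Big(\frac\Lambda\lambda\Big)^df(\lambda)w(\lambda)^l\,\frac{d\lambda}\lambda\le\frac{f(\Lambda)w(\Lambda)^l}{d-D-\frac14}.$$
Since $d\ge\max(n,D+\frac12)$, the denominator is at least $n/C$.

Derivatives of dimension at most $D$ occur only for $n\le D$. For $(1-T_{\le D})X_l$ they vanish at $\mathbf p=0$. Taylor's formula bounds them by the lowest derivatives of dimension greater than $D$, and these have order at most $m$. ∎

**Tree level.** By (4), the Taylor series of $V_0$ is exactly $S_{\rm int}$. Let $v_n=n\sup_\Lambda\Lambda^{-4}\|V_{0,n}\|$. Lemmas 1 and 3, with $l=0$, $D=4$ and $f=\Lambda^4$, give
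$$v_{k+2}\le C+C\sum_{0<i<k}v_{i+2}\,v_{k-i+2}\qquad(k\geq1).$$
The majorant argument of Lemma 2 yields
$$\|V_{0,n}\|\le K^n\Lambda^4.\tag{10}$$

**Lemma 4.** *Let $\Gamma$ be as in Lemma 1 and let $z$ be small enough.*

*(a) $\mathcal N_l(\partial_\Gamma X_{l-1})\le CNy_{l-1}$. Moreover, $\Lambda^d|T_d\partial_\Gamma X_{l-1}|\le Cy_{l-1}fw^{l-1}$ for $0\le d\le D$.*

*(b) If $X=V$ and $f=\Lambda^4$, then $\mathcal N_l((V_i,V_{l-i})_\Gamma)\le Cy_iy_{l-i}$ for $0<i<l$.*

*(c) If $V$ has profile $\Lambda^4$, then $\mathcal N_l((V_i,X_{l-i})_\Gamma)\le(CN)^iy_{l-i}$ for $1\le i\le l$.*

*(d) If $Y_l=\mathsf PX_{l-1}-\langle V_0,X_l\rangle-H_l$, then $y_l\le C\big(Ny_{l-1}+\mathcal N_l(H_l)+j_l\big)$.*

*Proof.* (a) Apply Lemma 1(i). If $n\le N-2l$, then $n+2\le N-2(l-1)$ and $(n+2)^2\le N(n+2)$. The second bound involves only $n\le D$, so no factor $N$ arises.

(b), (c) A term with $n\le N-2l$ legs comes from factors with $n_1+n_2=n+2$. So $n_1,n_2\le n+1$, and each factor of order $i<l$ lies in the range summed in $y_i$. Lemma 1(ii) and $z^n=z^{-2}z^{n_1}z^{n_2}$ give (b). For (c), (8) and (9) give $\|V_{i,n_1}\|\le K^{n_1}(4KNw)^i\Lambda^4$, and we take $z\le1/(2K)$.

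(d) Lemma 3 and (3) give $y_l\le C_0(\mathcal N_l(Y_l)+j_l)$, with $C_0$ independent of $z\le1$. By (10),
$$\mathcal N_l(\langle V_0,X_l\rangle)\le C\sum_{n_1\ge3}n_1K^{n_1}z^{n_1-2}\;y_l\le C_1z\,y_l,$$
with $C_1$ independent of small $z$. Choose $C_0C_1z\le\frac12$, absorb this term, and use (a).

The $n$-leg part of $\langle V_0,X_l\rangle$ involves only $X_{l,n'}$ with $n'<n$. Induction on $n$ therefore shows that the defining integrals converge and that $y_l$ is finite, which justifies the absorption. ∎

### 3.3 The action and single operators

**Proposition 5.** *Take $f=\Lambda^D$ and $\rho=1$. Let $X$ be $V$, or an operator in a theory where $V$ has profile $\Lambda^4$. For arbitrary data of $X$,*
$$y_l\le C(B_l+|\xi_l|).\tag{11}$$
*For admissible data, $V$ has profile $\Lambda^4$, and an operator of dimension $D$ has profile $\Lambda^D$.*

*Proof.* By (4), $T_dY_l=T_d\mathsf PX_{l-1}$. For $d<D$ we have $D-d\ge\frac12$, so Lemma 4(a) and (9) give
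$$\Lambda^d|T_dX_l|\le Cy_{l-1}\Lambda^d\int_0^\Lambda\lambda^{D-d}w(\lambda)^{l-1}\frac{d\lambda}\lambda\le Cy_{l-1}\Lambda^Dw^l.$$
For $d=D$ they give
$$|T_DX_l|\le|\xi_l|+Cy_{l-1}|\log\Lambda|\,w^{l-1}\le(|\xi_l|+CNy_{l-1})\,w^l.$$
Thus $j_l\le|\xi_l|+CNy_{l-1}$.

For $V$, (10) gives $y_0\le C$, and for $l\ge1$ we have $H_l=\frac12\sum_{0<i<l}\langle V_i,V_{l-i}\rangle$. For an operator, $H_l=\sum_{i=1}^l\langle V_i,X_{l-i}\rangle$. In both cases Lemma 4 gives (11).

Admissible data are controlled, because $l!\le N^l$. So Lemma 2 applies. ∎

Order $l$ depends only on data of order at most $l$, and truncated data are admissible. Hence, for arbitrary data and each fixed $l,n,m$,
$$\|X_{l,n}\|=O\big(\Lambda^D(1+|\log\Lambda|)^l\big).\tag{12}$$
By (6), this includes $n=0$ for operators.

### 3.4 Several operators

Let $\kappa$ be an integer with $1\le\kappa\le\min D_i$. Let $\rho_I$ be the diameter of $\{x_i:i\in I\}$, and put
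$$\Omega_I=\prod_{i\in I}d_i^{\,\kappa-D_i}\cdot\max_{\text{paths}}\prod_e|e|^{-\kappa}.$$
The paths visit each point of $I$ exactly once, and $|e|$ is the length of an edge. Joining two paths, or closing one, adds an edge of length at most $\rho_I$. Therefore
$$\Omega_{I_1}\Omega_{I_2}\rho_I^{-\kappa}\le\Omega_I\quad(I=I_1\sqcup I_2),\qquad\Omega_I\rho_I^{-\kappa}\le W_\kappa\quad(I=\{1,\dots,s\}).\tag{13}$$

**Proposition 6.** *Let the data be admissible and let $\kappa=1$. For $|I|\ge2$ and every integer $M\ge1$, $U_I$ has profile*
$$f(\Lambda)=\Omega_I\,\Lambda^\kappa(1+\Lambda\rho_I)^{-M}.\tag{14}$$

*Proof.* We keep $\kappa$ general until the last step, for use in Section 4.4. We argue by induction on $|I|$. Take $D=\kappa$ and $\rho=\rho_I$, and put $u=\Lambda\rho$ and $D_*=\max D_i$.

*The source.* For $i\in I$ we have $d_i\le\rho$, so $\Lambda^{D_i}\le\Omega_{\{i\}}\Lambda^\kappa(1+u)^{D_*}$. By Proposition 5 and the induction hypothesis, $U_J$ has profile
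$$\Omega_J\Lambda^\kappa(1+\Lambda\rho_J)^{-M'}(1+u)^{D_*}$$
for every nonempty $J\subsetneq I$ and every $M'$. Also,
$$1+u\le(1+\Lambda\rho_{I_1})(1+\Lambda|x_{I_1}-x_{I_2}|)(1+\Lambda\rho_{I_2}).$$
Apply Lemma 1(iii) with exponent $M'=M+2D_*+\kappa$. By (13), the resulting scale factor satisfies
$$\Omega_{I_1}\Omega_{I_2}\Lambda^{2\kappa}(1+u)^{-M-\kappa}\le\min(1,u)f(\Lambda).$$
The sums over leg numbers and orders contribute only polynomial factors in $n$ and $l$. Hence, for all $n\ge0$,
$$\|\Sigma_{I,l,n}\|\le K^{n+l+1}(n+l+1+L+|\log\Lambda|)^l\min(1,u)f(\Lambda).\tag{15}$$
By (9), $\mathcal N_l(\Sigma_{I,l})\le C(CN)^l$ for small $z$. Lemma 4(c) then shows that $\mathcal N_l(H_l)$ is controlled, where $H_l=\Sigma_{I,l}+\sum_{i=1}^l\langle V_i,U_{I,l-i}\rangle$.

*The local part of dimension $\kappa$.* By (4), $T_\kappa Y_l=T_\kappa(\mathsf PU_{I,l-1}-\Sigma_{I,l})$. Regard $w$ as a function of $u$. Lemma 4(a) and (15) give
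$$\frac{|T_\kappa U_{I,l}|}{\Omega_I}\le Cy_{l-1}\int_u^\infty\frac{w(v)^{l-1}}{(1+v)^M}\frac{dv}v+C(CN)^l\int_u^\infty\frac{\min(1,v)\,w(v)^l}{(1+v)^M}\frac{dv}v.$$
For $u\ge1$, both integrals are at most $C(1+u)^{-M}w(u)^l$. For $u<1$, the first is at most $C+|\log u|\,w(u)^{l-1}\le CNw(u)^l$, and the second is at most $C$. So the term $d=\kappa$ of $j_l$ is controlled.

For $\kappa=1$ this is the only term of $j_l$. Lemmas 4(d) and 2 finish the proof. ∎

**Proof of Theorem 2.** Let $I=\{1,\dots,s\}$, $M=\kappa+1$ and $\tau=\log\rho_I\Lambda$. By (13), $f\le W_\kappa e^{-|\tau|}$. Therefore
$$\int_0^\infty(l+2+L+|\log\Lambda|)^lf\,\frac{d\Lambda}\Lambda\le W_\kappa\int_{\mathbb R}(l+2+2L+|\tau|)^le^{-|\tau|}d\tau\le K^{l+1}(l!+L^l)W_\kappa.\tag{16}$$
By (4) and (7),
$$U_{I,l,0}(\Lambda)=\int_\Lambda^{\Lambda_0}\big(\mathsf PU_{I,l-1,2}-\Sigma_{I,l,0}\big)\frac{d\lambda}\lambda.\tag{17}$$
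Proposition 6, (15) and (16), with $\kappa=1$, give the asserted bound uniformly in both cutoffs.

All our majorants are independent of $\Lambda_0$. Apply dominated convergence in the loop integrals and in (6) and (7), by induction on $(|I|,l,n)$. Every derivative of every kernel then converges pointwise, as $\Lambda_0\to\infty$, to that of the solution with $\Lambda_0=\infty$. Dominated convergence in (17) gives the joint limit $\Lambda\to0$, $\Lambda_0\to\infty$. ∎

## 4. Yang–Mills theory

In this section $\Lambda_0=\infty$. The data constructed here are also used at finite $\Lambda_0$.

### 4.1 Set-up

The fields $A_\mu,c,A^*_\mu,c^*$ take values in $\mathfrak g$. Their dimensions are $1,1,2,2$ and their ghost numbers are $0,1,-1,-2$. Parity is ghost number mod 2. With $\nabla=\partial+[A,\cdot\,]$ and curvature $F$, the action is
$$S=\int\Big(\tfrac14F_{\mu\nu}\cdot F_{\mu\nu}+A^*_\mu\cdot\nabla_\mu c-\tfrac12c^*\cdot[c,c]\Big)=S_0+S_{\rm int},$$
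where $S_0$ is the quadratic part.

Replacing $A^*$ by $A^*+\partial\bar c$ and adding $\frac12\int(\operatorname{div}A)^2$ gives the Faddeev–Popov action in Feynman gauge. Our functionals depend on $\bar c$ only through $A^*+\partial\bar c$. The ghost propagator therefore acts as a $c$–$A^*$ propagator, and $\bar c$ need not be displayed.

Writing $\delta$ for left functional derivatives and letting functions of $p$ act as Fourier multipliers, set
$$\mathsf P_\chi=\int\Big(\tfrac12\delta_A\cdot\frac\chi{p^2}\delta_A+\delta_c\cdot\frac\chi{p^2}\operatorname{div}\delta_{A^*}\Big),\qquad\Delta_\chi=\int\big(\delta_A\cdot\chi\,\delta_{A^*}+\delta_c\cdot\chi\,\delta_{c^*}\big).$$
With this propagator we have a theory in the sense of Section 2.

The bracket $\{\,,\}_{\rm cl}$ of $\Delta_1$ is the classical antibracket, and $\{S,S\}_{\rm cl}=0$. Put $\hat s=\{S,\cdot\}_{\rm cl}$ and $Q=\{S_0,\cdot\}_{\rm cl}$. Both square to zero and raise dimension and ghost number by one.

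We use the following theorem for semisimple $\mathfrak g$ ([15]; see also [14] and [1, Sections I B and II]).

- **(H1)** An $\hat s$-closed local polynomial of ghost number 1 is $\hat s$-exact. One of ghost number 0 is a gauge-invariant polynomial in $F,\nabla F,\dots$ plus an $\hat s$-exact term.
- **(H2)** An $\hat s$-closed, $O(4)$-invariant, integrated local polynomial of ghost number 1 and dimension 5 is $\hat s$-exact. (The Adler–Bardeen anomaly is odd under reflections.)

A *singlet* is a functional invariant under the adjoint group. By averaging and projection, a primitive in (H1) or (H2) can be chosen with the same compact symmetries and with dimension one less. The construction (6), (7) preserves ghost number and singlets, and it preserves the $O(4)$-invariance of $V$.

Let $E=-\partial^2+\partial\operatorname{div}$. Then $QA=\partial c$, $Qc=0$, $QA^*=EA$ and $Qc^*=\operatorname{div}A^*$. The graded commutators are
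$$[\delta_A,Q]=E\delta_{A^*},\quad[\delta_c,Q]=-\operatorname{div}\delta_A,\quad[\delta_{A^*},Q]=-\partial\delta_{c^*},\quad[\delta_{c^*},Q]=0.$$
They give $[\mathsf P_\chi,Q]=\Delta_\chi$, because the two terms $\pm\int\operatorname{div}\delta_A\cdot\chi p^{-2}\operatorname{div}\delta_{A^*}$ cancel. They also give $[\Delta_\chi,Q]=0$.

Let $\Delta=\Delta_{R_\Lambda}$, with bracket $\{\,,\}$. It follows that $Q-\hbar\Delta$ squares to zero and commutes with $-\Lambda\partial_\Lambda-\hbar\mathsf P$. Define
$$\mathcal A(U)=QU-\hbar\Delta U+\tfrac12\{U,U\},\qquad\mathfrak qX=QX-\hbar\Delta X+\{V,X\}.$$
Then $(Q-\hbar\Delta)e^{-U/\hbar}=-\hbar^{-1}\mathcal A(U)e^{-U/\hbar}$, and hence
$$\mathcal A(U)'=\hbar\mathsf P\mathcal A(U)-\langle U,\mathcal A(U)\rangle,\qquad\mathfrak q\mathcal A(V)=0,\qquad\mathfrak q^2=0\ \text{ if }\mathcal A(V)=0.\tag{18}$$
The exponential is only bookkeeping. At each order, (18) is an identity between finitely many connected contractions. These are absolutely convergent integrals over momenta $|k|<\Lambda$.

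We need two further facts. First, $R_\Lambda=1$ near 0 and $V_0$ has Taylor series $S_{\rm int}$, so
$$T_{d+1}\big(QX+\{V_0,X\}\big)=\hat s\,T_dX.\tag{19}$$
Second, $\Delta$ pairs components with $[a]+[b]=3$. So Lemma 1 and Lemma 4(a)–(c) apply to $\Lambda^{-1}\Delta$ and $\Lambda^{-1}\{\,,\}$. Also $\|QX_n\|\le Cn\Lambda\|X_n\|$. In particular, $\mathcal A(V)$ satisfies (12) with exponent 5, and $\mathfrak qO$ satisfies it with exponent $D+1$.

**Lemma 7.** *Let $Z'=\hbar\mathsf PZ-\langle V,Z\rangle$, and let $Z$ satisfy (12) with exponent $D$. If $Z_i=0$ for $i<l$ and $T_DZ_l(1)=0$, then $Z_l=0$.*

*Proof.* Suppose $Z_{l,n'}=0$ for $n'<n$. Then $Z_{l,n}$ is independent of $\Lambda$. Letting $\Lambda\to\infty$ in (12) shows that its derivatives of dimension greater than $D$ vanish identically. Letting $\Lambda\to0$ shows that its Taylor coefficients of dimension less than $D$ vanish. Those of dimension $D$ vanish by assumption. ∎

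### 4.2 Gauge invariance with admissible data

**Proposition 8.** *There are admissible data with $\mathcal A(V)=0$. For this $V$, every gauge-invariant polynomial $\xi_0$ of dimension $D>0$ is the classical part of a singlet operator $O$ of ghost number 0, with admissible data and $\mathfrak qO=0$.*

*Proof.* Consider the finite-dimensional space of closed, $O(4)$-invariant, integrated local singlets of dimension 5 and ghost number 1. By (H2), $\hat s$ has a linear right inverse $\sigma$ on this space, with invariant values of dimension 4 and ghost number 0. We use the same $\sigma$ at every order.

Write $\mathcal A=\mathcal A(V)$. Since $T_5\mathcal A_0=\frac12\{S,S\}_{\rm cl}=0$, Lemma 7 gives $\mathcal A_0=0$.

Suppose invariant data $\xi_i$ of ghost number 0 have been chosen for $i<l$, with $\mathcal A_i=0$ for $i<l$. By (19), for any $\xi_l$,
$$T_5\mathcal A_l(1)=\hat s\xi_l+r_l,\qquad r_l=T_5\Big(-\Delta V_{l-1}+\tfrac12\sum_{0<i<l}\{V_i,V_{l-i}\}\Big)\Big|_{\Lambda=1}.$$
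The term $r_l$ does not depend on $\xi_l$. At order $l$, the identity $\mathfrak q\mathcal A=0$ reads $Q\mathcal A_l+\{V_0,\mathcal A_l\}=0$. Applying $T_6$ gives $\hat sr_l=0$. Put $\xi_l=-\sigma r_l$. Then $\mathcal A_l=0$ by Lemma 7.

We now bound these data. By (3) and Lemma 4(a),(b), whenever $2l+5\le N$,
$$|\xi_l|\le\|\sigma\|\,|r_l|\le C\Big(Ny_{l-1}+\sum_{0<i<l}y_iy_{l-i}\Big).$$
So $|\xi_l|$ is controlled, and by (11) so is $y_l$. Lemma 2 with $N=2l+5$ gives
$$|\xi_l|=|T_4V_l(1)|\le Cy_l\le K^{l+1}l!.$$

For operators, use (H1) to fix a linear right inverse $\sigma$ of $\hat s$ on the closed local singlets of dimension $D+1$ and ghost number 1. By (18), $\mathfrak qO$ solves the equation of Lemma 7, and $\mathfrak q^2O=0$. Since $\hat s\xi_0=0$, we get $(\mathfrak qO)_0=0$. At order $l\ge1$,
$$T_{D+1}(\mathfrak qO)_l(1)=\hat s\xi_l+r_l,\qquad r_l=T_{D+1}\Big(-\Delta O_{l-1}+\sum_{i=1}^l\{V_i,O_{l-i}\}\Big)\Big|_{\Lambda=1}.$$
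If the lower orders of $\mathfrak qO$ vanish, then $\hat sr_l=0$ as before, and $\xi_l=-\sigma r_l$ gives $(\mathfrak qO)_l=0$. By Lemma 4(a),(c), $|\xi_l|$ is controlled. Now (11) and Lemma 2, with $N=2l+D+1$, show that the data are admissible. ∎

This proves Theorem 1(b), the master equation, and $\mathfrak q^2=0$.

### 4.3 Ward identities

Let $O$ be any renormalised operator of dimension $D$. By Lemma 7, $\mathfrak qO$ equals the renormalised operator of dimension $D+1$ with data $T_{D+1}(\mathfrak qO)(1)$. Its classical part is $\hat s\xi_0$.

Let $\eta$ be an odd parameter. Let $U+\eta\mathcal B$ be the solution of (5)–(7) in which each insertion $t_iO_i$ is replaced by $t_iO_i+\eta\,\mathfrak q(t_iO_i)$. The $t_I$-component of $\mathcal B$ is the signed sum over $i\in I$ of $U_I$ with $O_i$ replaced by $\mathfrak qO_i$.

Both $\mathcal B$ and $\mathcal A(U)$ solve $Z'=\hbar\mathsf PZ-\langle U,Z\rangle$, and their components with $|I|\le1$ agree. The estimate (15) also holds for
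$$\tilde\Sigma_I=\Lambda^{-1}\sum\pm\{U_{I_1},U_{I_2}\},$$
with the same proof. Together with Proposition 6, this shows that all components with $|I|\ge2$ tend to 0 as $\Lambda\to\infty$.

The first nonzero kernel of $\mathcal A(U)-\mathcal B$, in the order of $(|I|,l,n)$, would be independent of $\Lambda$ and would tend to 0. Therefore
$$\mathcal A(U)=\mathcal B.\tag{20}$$

The operator $Q$ produces no term with $n=0$. For $|I|\ge2$, the other $n=0$ terms of $\mathcal A(U)$ are $O(\Lambda^2)$ up to logarithms as $\Lambda\to0$, by the same estimates. So the $n=0$ part of $\mathcal B$ vanishes in this limit. This is the Ward identity of Theorem 1(a).

### 4.4 The cluster exponent 4

Let the $O_i$ be as in Proposition 8. A semisimple Lie algebra has no nonzero invariant linear form, so singlets have no one-leg part. In particular $D_i\ge4$.

**Lemma 9.** *$\hat s$ is injective on local singlets of ghost number 0 and dimension $d\in\{1,2,3\}$.*

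*Proof.* By (H1), a closed element is a gauge-invariant polynomial of dimension $d$ plus $\hat sb$. Here $b$ is a singlet of ghost number $-1$ and dimension at most 2. The polynomial is linear in $F$ or $\nabla F$, and $b$ is linear in $A^*$. So both vanish. ∎

**Proposition 10.** *For these operators, (14) holds with $\kappa=4$.*

*Proof.* Repeat the induction of Proposition 6 with $D=\kappa=4$. It remains only to control the terms $d=1,2,3$ of $j_l$.

Since $\mathfrak qO_i=0$, (20) gives $\mathcal A(U)=0$. Apply $T_{d+1}$ to its $t_I$-component at order $l$ and use (19):
$$\hat s\,T_dU_{I,l}=\Lambda\,T_{d+1}Z,\qquad Z=\Lambda^{-1}\Delta U_{I,l-1}-\sum_{i=1}^l\Lambda^{-1}\{V_i,U_{I,l-i}\}-\tilde\Sigma_{I,l}.$$
By Lemma 4(a),(c) and the bound (15) for $\tilde\Sigma_I$, the quantity $\mathcal N_l(Z)$ is controlled.

The polynomial $T_dU_{I,l}$ is a singlet of ghost number 0. Lemma 9, finite dimensionality and (3) give
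$$\Lambda^d|T_dU_{I,l}|\le C\Lambda^{d+1}|T_{d+1}Z|\le C\,\mathcal N_l(Z)\,fw^l.$$
So $j_l$ is controlled, and Lemmas 4(d) and 2 apply. ∎

**Proof of Theorem 1(c).** The data are admissible. By Theorem 2 the cutoffs can be removed, and the limit is (17) with $\Lambda=0$, $\Lambda_0=\infty$ and $I=\{1,\dots,s\}$.

The term $\Sigma_{I,l,0}$ is built from one-leg parts of singlets, so it vanishes. Hence $U_{I,0,0}=0$ and
$$G_l=(-1)^{s-1}\int_0^\infty\mathsf PU_{I,l,2}\,\frac{d\Lambda}\Lambda.$$
Lemma 1(i), Proposition 10 and (16) with $\kappa=4$ give (2). ∎
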